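# LIMITS ON POST-EINSTEINIAN GRAVITY FROM PLANETARY RANGING

Claude

*Autonomous unpublished manuscript*

**Abstract.** This communication deals with radioscience tests of Post-Einsteinian Gravity (PEG). We derive analytically a combination of the Earth–Mars and Earth–Saturn Range signals that no fit of the initial conditions and of the solar mass can absorb. With the type of model and noise assumption used by Hees et al for the Cassini cruise, it tightens their limits on $\alpha_1,\alpha_2,\chi_1,\chi_2$ by factors of 8 to 26. We also determine all potentials that produce no perihelion precession, and show that perihelia alone can never separate $\chi_2$ from $\alpha_1$. If published supplementary perihelion advances are interpreted in the usual way, the gain on $\chi_1$ and $\chi_2$ exceeds a factor of 70, and the Range combination allows all the parameters to be bounded simultaneously.

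## 1. Introduction

Many extensions of General Relativity (GR) modify the metric around the Sun, and radio tracking is the most accurate way to look for such a modification. Only part of the signal is observable, because the initial conditions and the solar mass are fitted to the same data. Hees et al [1,2] computed the remainder, the incompressible signature, by simulating the Cassini cruise. By requiring it to stay below the noise, they estimated limits on the parameters of PEG [3] and of the Standard Model Extension (SME), one parameter at a time.

Several of these estimates have been superseded. The SME coefficients are better constrained by pulsars [4] and by GW170817 [5]. For the first PEG potential, the graviton mass limit of Ref. [6] translates into $-\alpha_1<5\times10^{-34}\ \mathrm{m^{-1}}$, and the dark matter limit of Ref. [7] into $\alpha_2\lesssim2\times10^{-44}\ \mathrm{m^{-2}}$. Both assume that the second potential vanishes. We do not improve these results.

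For the second potential, with parameters $\chi_1$ and $\chi_2$, we know of no later limit than those of Ref. [1], and of no simultaneous limit on the two potentials. A preliminary report [8] quoted $\chi_1<10^{-23}\ \mathrm{m^{-1}}$, but the same group later gave $5.3\times10^{-22}\ \mathrm{m^{-1}}$, which we take as the reference. Jaekel and Reynaud [3] derived the anomalies of Kepler's third law and of the precession at small eccentricity; the use of these two effects to test gravity goes back at least to Talmadge et al [9]. Iorio [10] treated the second potential as a Newtonian one, whereas it acts only through the velocity. Ruggiero [11] dropped the velocity-dependent terms.

In this communication, we obtain tighter limits on the second potential and simultaneous limits on both. The derivation is analytical and uses published accuracies. No simulation or fit of real data is performed.

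## 2. Post-Einsteinian Gravity (PEG)

In isotropic coordinates with signature $(+,-,-,-)$, the metric is

$$g_{00}=[g_{00}]_{GR}+2\delta\Phi_N,\qquad g_{ij}=[g_{ij}]_{GR}+2(\delta\Phi_N-\delta\Phi_P)\delta_{ij}.\tag{1}$$

With $m=GM/c^2=1476.6$ m, the expansion used in Ref. [1] reads

$$\delta\Phi_N=\alpha_1r+\alpha_2r^2,\qquad \delta\Phi_P=\chi_1r+\chi_2r^2+\delta\gamma\,\frac mr.\tag{2}$$

We work to first order in the potentials and keep the leading effect of each in $v^2/c^2$. The Lagrangian of a test body then changes by

$$\delta L=-c^2\delta\Phi_N+v^2\delta\Phi_P,\tag{3}$$

and light paths are lengthened by $\int\delta\Phi_P\,dl$. The effects of $\delta\Phi_N$ on light and clocks are smaller than its effect through the orbits by $v^2/c^2$.

### 2.1. Perihelion precession

Consider an orbit with semi-major axis $a$, eccentricity $e$, mean motion $n$ and eccentric anomaly $u$. We have $r=a(1-e\cos u)$, $n\,dt=(r/a)\,du$ and $v^2=GM(2/r-1/a)$. The time average of the perturbing Hamiltonian $-\delta L$ is therefore $c^2\bar F/a$, where the bar is the mean over $u$ and

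$$F(r)=r\,\delta\Phi_N(r)-m\,(2-r/a)\,\delta\Phi_P(r).$$

The anomalous precession is the derivative of this average with respect to the angular momentum $na^2\sqrt{1-e^2}$ at fixed $a$:

$$\dot\varpi=-\frac{n\sqrt{1-e^2}}{m\,e}\,\frac{\partial\bar F}{\partial e},\qquad \bar F=F(a)+\frac{a^2e^2}{4}F''(a)+\frac{a^4e^4}{64}F''''(a)+o(e^4).\tag{4}$$

For the polynomial terms of Eq. (2), $F$ is cubic and the expansion stops at $e^2$. The $\delta\gamma$ term follows from $\overline{1/r}=1/(a\sqrt{1-e^2})$. For any eccentricity, we obtain

$$\dot\varpi=-na\sqrt{1-e^2}\;p(a)+\frac{2nm\,\delta\gamma}{a(1-e^2)},\qquad p(a)=\chi_1+\Big(\chi_2+\frac{\alpha_1}{m}\Big)a+\frac{3\alpha_2}{m}a^2.\tag{5}$$

The parameters $\chi_2$ and $\alpha_1$ appear only through their combination in $p$. No set of perihelion measurements can separate them.

We can find all such degeneracies. Take arbitrary $C^4$ potentials, and suppose that $\dot\varpi=0$ for all small $e$ and all $a$ in an interval. Equation (4) requires $F''(a)=F''''(a)=0$, that is

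$$(r\delta\Phi_N)''=m\Big(\delta\Phi_P''-\frac{2\delta\Phi_P'}{r}\Big),\qquad (r\delta\Phi_N)''''=m\Big(\delta\Phi_P''''-\frac{4\delta\Phi_P'''}{r}\Big).$$

Differentiating the first relation twice and subtracting the second gives

$$r^2\delta\Phi_P'''+2r\,\delta\Phi_P''-2\delta\Phi_P'=0,$$

whose solutions are spanned by $1$, $1/r$ and $r^2$. Integrating the first relation then yields

$$\delta\Phi_P=k_1+\frac{k_2}{r}+k_3r^2,\qquad \delta\Phi_N=k_4+\frac{k_5}{r}+\frac{2mk_2}{r^2}-mk_3r.\tag{6}$$

Conversely, for these potentials $F$ is a linear function plus $mk_3(r-a)^3/a$. Then $\bar F$ does not depend on $e$, and no orbit precesses.

The constants $k_1$, $k_4$ and $k_5$ only change the units and the solar mass. The constant $k_2$ is the familiar post-Newtonian degeneracy $\delta\beta=2\delta\gamma$. The only other possibility is $\alpha_1=-m\chi_2$, which is the Kepler problem in a space of constant curvature $-4\chi_2$. Its orbits are known to be closed (see Ref. [12]), and Eq. (6) is a linearized counterpart of Perlick's classification of space-times with closed orbits [13]. What matters here is that this solution lies inside the model (2), so another observable is needed.

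### 2.2. Kepler's third law

Range measures the optical radius $\ell=r+\int_0^r\delta\Phi_P\,dr$ rather than $r$. We omit $\delta\gamma$ here, since its effect on distances is of order $m\,\delta\gamma\lesssim0.1$ m. The optical metric becomes

$$d\ell^2+\big(1+\chi_1\ell+\tfrac43\chi_2\ell^2\big)\,\ell^2d\Omega^2.$$

Along a straight ray with impact parameter $b$, we have $\ell^2d\phi/dl=b$. If $\rho$ is the Euclidean distance between two points in these coordinates, their one-way Range is therefore $\rho+R$, with

$$R=b^2\left[\frac{\chi_1}{2}\ln\frac{\ell_1+\ell_2+\rho}{\ell_1+\ell_2-\rho}+\frac23\chi_2\,\rho\right].\tag{7}$$

For a circular orbit, Eq. (3) gives $n^2r^3(1+2\delta\Phi_P+r\delta\Phi_P')=GM+c^2r^2\delta\Phi_N'$. In terms of $\ell$, this is

$$n^2\ell^3=GM(1+\eta),\qquad \eta=-\frac32\chi_1\ell-3\chi_2\ell^2+\frac{\alpha_1}{m}\ell^2+\frac{2\alpha_2}{m}\ell^3.\tag{8}$$

The anomaly $\eta$ does not vanish when $\alpha_1=-m\chi_2$.

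## 3. Incompressible Signatures on Range

We consider the Earth, Mars and Saturn (subscripts $E$, $M$, $S$) as test bodies around the Sun. A GR model with free initial conditions and free $GM$ is compared with the PEG Range, and $\delta$ denotes PEG minus this model. Let $\epsilon_M$ and $\epsilon_S$ be the rms of $\delta(\text{Range})$ over evenly sampled arcs of durations $T_M=20$ yr and $T_S=13$ yr. Time is counted from the middle of each arc.

We work to leading order in the eccentricities, the inclinations, $q=a_E/a_S=0.105$ and $(1\ \mathrm{yr})/T$. The last approximation makes terms of distinct frequencies orthogonal. Each of these quantities is at most about 0.1, and the constants below carry corrections of that relative order.

Range is unchanged when all orbits are rotated together, so the difference $\delta n_E$ in the Earth's sidereal mean motion must be treated as unknown. The annual term of each link measures it, and comparing the two links eliminates it.

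### 3.1. Earth–Mars

To first order in $e$, a planet of mean longitude $\lambda$ has the complex position

$$a\,\mathrm e^{i\lambda}-\tfrac32ae\,\mathrm e^{i\varpi}+\tfrac12ae\,\mathrm e^{i(2\lambda-\varpi)}.$$

Hence $\rho^2$ contains the frequencies $0$, $n_E$, $n_M$, $n_E-n_M$, $n_E-2n_M$ and $2n_E-n_M$, and the inclination adds $n_E+n_M$. All the others are at least 0.46 cycle per year away from $n_E$. Together these terms fix every fitted quantity that affects the signal, so the neglected couplings are not amplified by the fit.

The annual term of $\rho^2/2$ is

$$a_E|\mathcal E|\cos(\lambda_E-\arg\mathcal E),\qquad \mathcal E=\tfrac32a_Me_M\,\mathrm e^{i\varpi_M}-a_Ee_E\,\mathrm e^{i\varpi_E}.$$

We use $a_M=1.5237$ au, $e_M=0.0934$, $e_E=0.0167$ and $\varpi_M-\varpi_E=233.1^\circ$. Then $|\mathcal E|=0.224$ au, and the anomalous rotation rate of $\mathcal E$ is

$$\omega_M=0.952\,\dot\varpi_M+0.048\,\dot\varpi_E.\tag{9}$$

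Multiply $\rho\,\delta(\text{Range})$ by $g=t\sin(\lambda_E-\arg\mathcal E)$ and average over the arc. The other frequencies drop out. So do all terms of constant amplitude, including $R$ and the periodic PEG perturbations. Only the drift of the annual phase remains:

$$\langle g\rho\,\delta(\text{Range})\rangle=-a_E|\mathcal E|\,(\delta n_E-\omega_M)\,\frac{T_M^2}{24}.$$

Since $\langle g^2\rho^2\rangle=(a_E^2+a_M^2)T_M^2/24$, the Cauchy–Schwarz inequality gives

$$|\delta n_E-\omega_M|\le\frac{\sqrt{24(a_E^2+a_M^2)}}{a_E|\mathcal E|\,T_M}\,\epsilon_M=4.2\times10^{-19}\ \mathrm{s^{-1}}\,\frac{\epsilon_M}{1\ \mathrm m}.\tag{10}$$

### 3.2. Earth–Saturn

The arc covers less than half of Saturn's orbit, so we do not average over that orbit. Let $\theta=\lambda_E-\lambda_S$ be the fast angle and $\vartheta=n_St$ the slow one. With $n_S=6.76\times10^{-9}\ \mathrm{s^{-1}}$, we have $|\vartheta|\le1.387$. Let $x_E$ and $x_S$ be the differences in mean optical radius.

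To leading order in $q$,

$$\delta\rho=\delta\ell_S-\cos\theta\,\delta\ell_E+a_E\sin\theta\,\delta\theta,$$

plus an inclination term. Let $A$ and $B$ be the complex amplitudes $a\,\delta(e\,\mathrm e^{-i\varpi})$ for Saturn and the Earth, with longitudes counted from Saturn's direction at mid-arc. The slow and semiannual parts of $\delta\rho$ are

$$x_S+\mathrm{Re}\big[(\tfrac32B-A)\mathrm e^{i\vartheta}\big]\qquad\text{and}\qquad-\tfrac12\mathrm{Re}\big[B\,\mathrm e^{i(2\theta+\vartheta)}\big].$$

They force $x_S$, $A$ and $B$ to be of order $\epsilon_S$. These three quantities enter the annual part only with a factor $q$ and can be dropped there. By Eq. (7), the annual part of $R$ is smaller than $a_E\eta_S$ by a factor of order $q$ or less, and is also dropped.

For a mutual inclination $I$, with angles $u_E$ and $u_S$ counted from the mutual node, the cosine of the angle between the planets is

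$$\cos\theta-\sin^2(I/2)\,[\cos\theta-\cos(u_E+u_S)].$$

Here $u_E+u_S=\theta+2\vartheta+\text{const}$. Varying $I$ and the node therefore adds to $\delta\rho$ the terms

$$C_0\cos\theta+C_1\cos(\theta+2\vartheta)+C_2\sin(\theta+2\vartheta),\qquad |C_0|\le C\equiv\sqrt{C_1^2+C_2^2}.$$

The annual part of the signature is thus $y_c\cos\theta+y_s\sin\theta$, where

$$y_c=C_0-x_E+C_1\cos2\vartheta+C_2\sin2\vartheta,\qquad y_s=Z_0+Z\vartheta-C_1\sin2\vartheta+C_2\cos2\vartheta.$$

The constant $Z_0$ is a free phase offset, and $Z=a_E(\delta n_E-\delta n_S)/n_S$.

Equation (8) gives $2\delta n_i/n_i+3x_i/a_i=\delta(GM)/GM+\eta_i$ for each planet. Eliminating $GM$ between the Earth and Saturn yields

$$\Big(1-\frac{n_S}{n_E}\Big)\delta n_E-\frac{n_S}{2}(\eta_S-\eta_E)=\frac{n_S}{a_E}\Big(Z+\frac32x_E-\frac32q\,x_S\Big).$$

To leading order in $q$, this is

$$\delta n_E-\omega_S=\frac{n_S}{a_E}\Big(Z+\frac32x_E\Big),\qquad \omega_S=\frac12n_S\eta_S.\tag{11}$$

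It remains to bound $Z+\frac32x_E$. The averages over the arc are

$$\langle\cos2\vartheta\rangle=0.130,\qquad\langle\vartheta^2\rangle=0.641,\qquad\langle\vartheta\sin2\vartheta\rangle=0.829\,\langle\vartheta^2\rangle.$$

Set $X=C_0-x_E+0.130\,C_1$ and $Y=Z-0.829\,C_1$. Completing the squares gives

$$2\epsilon_S^2\ge\langle y_c^2+y_s^2\rangle=X^2+0.641\,Y^2+0.543\,C_1^2+0.983\,C_2^2+(Z_0+0.130\,C_2)^2.$$

In the same variables,

$$\big|Z+\tfrac32x_E\big|=\big|Y-\tfrac32X+1.024\,C_1+\tfrac32C_0\big|\le|Y|+\tfrac32|X|+2.524\,C.$$

By the Cauchy–Schwarz inequality, this is at most

$$\Big[2\Big(\frac1{0.641}+\frac94+\frac{2.524^2}{0.543}\Big)\Big]^{1/2}\epsilon_S=5.6\,\epsilon_S.$$

Inserting this in Eq. (11), we find

$$|\delta n_E-\omega_S|\le2.5\times10^{-19}\ \mathrm{s^{-1}}\,\frac{\epsilon_S}{1\ \mathrm m}.\tag{12}$$

### 3.3. Combination of the two links

Adding Eqs. (10) and (12) eliminates $\delta n_E$. Whatever the initial conditions and the solar mass of the GR model,

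$$|\omega_M-\omega_S|\le\Big(4.2\,\frac{\epsilon_M}{1\ \mathrm m}+2.5\,\frac{\epsilon_S}{1\ \mathrm m}\Big)\times10^{-19}\ \mathrm{s^{-1}}.\tag{13}$$

The left-hand side depends only on the theory. The factors $na\sqrt{1-e^2}$ are 29.78, 24.02 and 9.63 km/s for the Earth, Mars and Saturn, and $a_S=9.537$ au. Equations (5), (8) and (9) then give, in SI units and for $\delta\gamma=0$,

$$\omega_M-\omega_S=-1.71\times10^{4}\,\chi_1+1.52\times10^{16}\,\chi_2-8.33\times10^{12}\,\alpha_1-1.58\times10^{25}\,\alpha_2.\tag{14}$$

## 4. Limits on the PEG Parameters

We use two assumptions, first separately and then together.

**(A)** The incompressible signature has an rms of at most 0.7 m on the Mars link and 3 m on the Saturn link. These are approximately the residuals of the Mars orbiter and Cassini ranges in the DE440 ephemeris [14]. Hees et al required the peak of the signature to stay below the noise; we require this only of its rms.

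**(B)** The supplementary perihelion advances of EPM2011 [7] measure the rate (5), each within two quoted uncertainties. They are $0.19\pm0.19$, $-0.020\pm0.037$ and $-0.32\pm0.47$ mas per century for the Earth, Mars and Saturn. When $\delta\gamma$ is free, we take $|\delta\gamma|\le6.7\times10^{-5}$ from the Cassini value $(2.1\pm2.3)\times10^{-5}$ [15].

Under (A), Eq. (13) gives $|\omega_M-\omega_S|\le1.1\times10^{-18}\ \mathrm{s^{-1}}$. Equation (14) turns this into column (a) of Table 1. Along the direction $\alpha_1=-m\chi_2$, which no perihelion can detect, it gives $|\chi_2|\le4.0\times10^{-35}\ \mathrm{m^{-2}}$.

Under (B) with $\delta\gamma=0$, Eq. (5) gives

$$(|p_E|,|p_M|,|p_S|)\le(2.94,\ 0.60,\ 20.1)\times10^{-23}\ \mathrm{m^{-1}},$$

where $p_i=p(a_i)$. This yields column (b). The best limit comes from Saturn for $\alpha_2$ and from Mars for the other parameters.

We now leave all five parameters free and use both assumptions. Allowing for $\delta\gamma$ enlarges the three bounds to $(3.9,\ 1.0,\ 20.2)\times10^{-23}\ \mathrm{m^{-1}}$. Equation (9) and (B) give $|\omega_M|\le1.8\times10^{-19}\ \mathrm{s^{-1}}$, so that $|\omega_S|\le1.3\times10^{-18}\ \mathrm{s^{-1}}$ by (A). Interpolating the quadratic $p(a)$ through the three planets and inserting the result in Eqs. (8) and (11), we get

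$$
\begin{aligned}
\chi_1&=3.25\,p_E-2.27\,p_M+0.022\,p_S,\\
(1\ \mathrm{au})\,(\chi_2+\alpha_1/m)&=-2.47\,p_E+2.51\,p_M-0.037\,p_S,\\
(1\ \mathrm{au})^2\,3\alpha_2/m&=0.224\,p_E-0.238\,p_M+0.0146\,p_S,\\
4a_S\chi_2&=-14.9\,p_E+12.9\,p_M+0.50\,p_S-\frac{2\omega_S}{n_Sa_S}.
\end{aligned}\tag{15}
$$

The second and fourth lines together give $\alpha_1$. Adding absolute values in each resulting expression gives column (c), which holds for any correlation between the inputs.

**Table 1.** Upper limits on the absolute values of the PEG parameters.

| Parameter | Hees et al [1], one at a time | (a): assumption A, one at a time | (b): assumption B, one at a time | (c): A and B, all free |
|---|---|---|---|---|
| $\alpha_1\ (\mathrm{m^{-1}})$ | $1.9\times10^{-30}$ | $1.3\times10^{-31}$ | $3.9\times10^{-32}$ | $1.2\times10^{-30}$ |
| $\alpha_2\ (\mathrm{m^{-2}})$ | $6.2\times10^{-43}$ | $7.0\times10^{-44}$ | $4.9\times10^{-44}$ | $3.1\times10^{-43}$ |
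| $\chi_1\ (\mathrm{m^{-1}})$ | $5.3\times10^{-22}$ | $6.4\times10^{-23}$ | $6.0\times10^{-24}$ | $1.6\times10^{-22}$ |
| $\chi_2\ (\mathrm{m^{-2}})$ | $1.9\times10^{-33}$ | $7.2\times10^{-35}$ | $2.6\times10^{-35}$ | $1.9\times10^{-34}$ |

Column (a) improves the limits on $\chi_1$ and $\chi_2$ by factors of 8 and 26, and column (b) by factors of about 90 and 70. Column (b) is also below the preliminary value of Ref. [8]. In column (c), every simultaneous limit is tighter than the corresponding single-parameter limit of Ref. [1].

Column (a) has the same status as the estimates of Ref. [1]: it holds in a model where only the initial conditions and $GM$ are adjusted. Poorly known masses add to the right-hand side of Eq. (13). For example, a ring of mass $M_r$ and radius $D\gg a_S$ shifts $\omega_S$ by $-\frac14n_S(M_r/M)(a_S/D)^3$. An error of 0.01 Earth mass at 44 au thus contributes $5\times10^{-19}\ \mathrm{s^{-1}}$.

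Columns (b) and (c) depend on (B). This interpretation is common in the literature, and EPM2011 does fit asteroid and trans-Neptunian masses. However, that ephemeris was not fitted in PEG, and such a fit may absorb part of the signal [16]. Equation (13) does not rely on (B), and Eq. (14) gives the combination of parameters that should be searched for in a global analysis of the real data.

## References

1. A. Hees et al, *Simulations of Solar System observations in alternative theories of gravity*, arXiv:1301.1658 (2013).
2. A. Hees et al, *Class. Quantum Grav.* **29**, 235027 (2012).
3. M.-T. Jaekel and S. Reynaud, *Class. Quantum Grav.* **22**, 2135 (2005); **23**, 777 (2006).
4. Y. Dong, Z. Wang and L. Shao, arXiv:2311.11038.
5. B. P. Abbott et al, *Astrophys. J. Lett.* **848**, L13 (2017).
6. V. Mariani, A. Fienga, O. Minazzoli, M. Gastineau and J. Laskar, *Phys. Rev. D* **108**, 024047 (2023).
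7. E. V. Pitjeva and N. P. Pitjev, *Mon. Not. R. Astron. Soc.* **432**, 3431 (2013).
8. A. Hees et al, *Testing Gravitation in the Solar System with Radio Science experiments*, arXiv:1110.0659 (2011).
9. C. Talmadge, J.-P. Berthias, R. W. Hellings and E. M. Standish, *Phys. Rev. Lett.* **61**, 1159 (1988).
10. L. Iorio, arXiv:gr-qc/0611081 (2006).
11. M. L. Ruggiero, arXiv:1010.2114.
12. M. A. Abramowicz, arXiv:1212.0264 (2012).
13. V. Perlick, *Class. Quantum Grav.* **9**, 1009 (1992).
14. R. S. Park, W. M. Folkner, J. G. Williams and D. H. Boggs, *Astron. J.* **161**, 105 (2021).
15. B. Bertotti, L. Iess and P. Tortora, *Nature* **425**, 374 (2003).
16. A. Fienga and O. Minazzoli, *Living Rev. Relativ.* **27**, 1 (2024).
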